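\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\begin{document}

\begin{frontmatter}

\title{All potentials equivalent to a free particle by a map of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A change of coordinates maps the free Schr\"{o}dinger equation to one with a
potential only if the potential is at most quadratic, that is, only if its
Eisenhart metric is conformally flat. We let the new wave function depend also
on derivatives of the old one, up to an arbitrary order $N$, and find all real
nonsingular potentials on the line that are then reached. The maps correspond
one-to-one to pairs formed by a nonnegative polynomial operator in $x$ and $p$
of degree $2N$ and a point of a nonempty interval of Hermitian $N\times N$
matrices. Each map gives a unitary equivalence of the evolutions up to finitely
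many states. For every $N\ge2$ we obtain periodically driven anharmonic traps in
which every state revives exactly and which no point transformation makes
static. Finally, equivalence of order at most $N$ for $N+1$ different masses
forces the Eisenhart metric to be conformally flat, and the number $N+1$ is
optimal.
\end{abstract}

\end{frontmatter}

\section{Introduction}
Whether two physical systems are the same depends on which changes of
description we allow. A uniform gravitational field disappears in a falling
frame. A harmonic force disappears too if rulers and clocks may be rescaled, as
Niederer showed for the Schr\"{o}dinger equation \cite{Nied}. The Eisenhart lift
\cite{Eis,Duval}, which stores the potential in a Lorentzian metric, turns such
coincidences into geometry. Dhasmana, Sen and Silagadze \cite{DSS} used it to
show that the potentials which can be transformed away are exactly those of
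degree at most two in $x$, and they found the transformations.

Later work has extended this picture while keeping to point transformations.
The criterion has a counterpart in every dimension \cite{KPP}, and the
projective and affine structure of the maps is known in detail \cite{AP1,AP2}.
In classical mechanics, lifts with further coordinates also linearize the
Ermakov and Morse systems \cite{Pal}.

Quantum mechanics offers a wider class of local maps, since the new wave
function may involve derivatives of the old one. These are the time-dependent
Darboux transformations \cite{MS,BS1,BS2}. The Wronskian formula for them is
easy to write down, but the resulting potential is in general complex and
singular. Bagrov and Samsonov wrote the reality condition as a nonlinear
constraint on the Wronskian, observed that a real transformation $D$ yields a
symmetry $D^\dagger D$, and constructed examples in which this symmetry is a
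polynomial in one second-order invariant \cite{BS1,BS2}. The constraint was
solved in order one by Finkel et al.\ \cite{Fin} and by Cannata et al.\
\cite{Can}: all such transformations become static after a change of
coordinates. In order two, \cite{Can} gives particular solutions only.
Important real nonsingular families come from binary Darboux transformations
\cite{MS,BPPP}. We know of no complete description for any order $N\ge2$.

In this article we give such a description in all orders. The result of
\cite{DSS} is its case $N=0$. Two of our tools are borrowed. One is the relation
between symmetric factorizations of an ordinary differential operator and
Lagrangian subspaces of its kernel, used for bispectral problems by Casper and
Yakimov \cite{CY}. The other is the Jacobi theory of disconjugate equations
\cite{Cop}. We prove the forms of both that we need. The main new step is a
conservation law which shows that a Wronskian free of real zeros at one instant
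stays so at all times.

Section 2 defines the maps. Sections 3 and 4 solve the reality and regularity
conditions, and end with the classification. Section 5 treats unitarity and
Section 6 the harmonic oscillator. In Section 7 we vary the mass and return to
the flatness of the lift.

\section{Eisenhart lift and maps of order $N$}
The Eisenhart metric of a potential $V(t,x)$ is
\begin{equation}
ds^2=dx^2+2\,dt\,du-2V\,dt^2 .
\label{metric}
\end{equation}
It is conformally flat exactly when $V_{xxx}=0$ \cite{DSS}. For a field
$e^{imu}\psi(t,x)$ its wave equation becomes
\begin{equation}
i\psi_t=-\frac{1}{2m}\,\psi_{xx}+mV\psi .
\label{mass}
\end{equation}
Until Section 7 we put $m=1$ and write $L_V=i\partial_t+\frac12\partial_x^2-V$.

Time runs over an open interval $I$ containing a reference instant $t_0$, and
$x$ over the whole real line. Potentials are real and smooth on
$I\times\mathbb R$ unless stated otherwise. An \emph{operator} is a differential
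operator in $x$ with smooth coefficients depending on $t$ and $x$. We write
$p=-i\partial_x$, $\langle f,g\rangle=\int\bar fg\,dx$, a dagger for the formal
adjoint, and $\mathcal S$ for the Schwartz space.

Let $\varphi(\tau,\xi)$ solve the free equation. Its $\tau$-derivatives can be
traded for $\xi$-derivatives, so a general linear local map of finite order is
\begin{equation}
\psi(t,x)=\sum_{j=0}^Nc_j(t,x)\,
(\partial_\xi^j\varphi)\bigl(\tau(t,x),\xi(t,x)\bigr).
\label{general}
\end{equation}
Here $(\tau,\xi)$ is a local diffeomorphism, and we assume that $c_N$ has no
zeros. We require $L_V\psi=0$ for every free $\varphi$. The values of the
derivatives $\partial_\xi^j\varphi$ at a point are arbitrary, so their
coefficients in $L_V\psi$ vanish separately. The coefficient of
$\partial_\xi^{N+4}\varphi$ gives $\tau_x=0$, and then that of
$\partial_\xi^{N+2}\varphi$ gives $\xi_x^2=\dot\tau$. Hence
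$\xi=(x-h(t))/\rho(t)$ and $\dot\tau=\rho^{-2}$. These are the coordinates of
\cite{DSS}, with conformal factor $\Omega=\rho^{-2}$. The function
\begin{equation}
\psi_0=|\rho|^{-1/2}e^{i\theta}\varphi(\tau,\xi),\qquad
\theta=\frac{\dot\rho}{2\rho}(x-h)^2+\dot h\,(x-h),
\label{point}
\end{equation}
solves the Schr\"{o}dinger equation with the potential
$V_0=-\theta_t-\frac12\theta_x^2$, which has the form
\begin{equation}
V_0=\tfrac12\omega^2(t)x^2+B(t)x+C(t).
\label{quad}
\end{equation}

Thus (\ref{general}) reads $\psi=D\psi_0$, where $D=\sum_{j\le N}a_j\partial_x^j$
is an operator. Write $L_0=L_{V_0}$. The difference $L_VD-DL_0$ contains no
$\partial_t$ and annihilates every $\psi_0$, so
\begin{equation}
L_VD=DL_0 .
\label{inter}
\end{equation}
The two highest coefficients of (\ref{inter}) give
\begin{equation}
a_N=a(t),\qquad V=V_0+\frac{\partial_xa_{N-1}+i\dot a}{a}.
\label{top}
\end{equation}
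The phase of $a$ can be absorbed in $C(t)$, so we take $a>0$.

Conversely, near any instant every potential (\ref{quad}), with $\omega^2$ of
either sign, is the image of the free particle under a point transformation
\cite{DSS}. From now on we therefore fix an arbitrary $V_0$ of this form. This
has the advantage that all of $I$ is covered at once. By a \emph{map of order
$N$} we mean an operator $D=a(t)\partial_x^N+\dots$, with $a>0$, which satisfies
(\ref{inter}) for some real smooth $V$.

We shall often use the following observation.

\smallskip
(E) {\it Let $R$ be an operator of order $r$ whose leading coefficient has no
zeros, and let $RL=L'R$ for two Schr\"{o}dinger operators $L$, $L'$. The common
solutions of $Rf=0$ and $Lf=0$ form a space of dimension $r$, and restriction to
any time $t$ identifies it with $\ker R(t)$.}
\smallskip

Indeed, choose a basis $f_j$ of $\ker R(t)$ that depends smoothly on $t$. Since
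$RLf_j=0$, the functions $Lf_j$ are combinations of the $f_l$ with coefficients
depending on $t$ only. So $L\sum c_j(t)f_j=0$ is a linear system of ordinary
differential equations for the $c_j$.

By (E), the kernel $\Lambda$ of a map of order $N$ has a basis $f_1,\dots,f_N$ of
solutions of $L_0f=0$. Their Wronskian $W$ has no real zeros, and
\begin{equation}
D\psi=a\,\frac{W(f_1,\dots,f_N,\psi)}{W},\qquad
V=V_0-\partial_x\frac{W_x}{W}+i\frac{\dot a}{a}.
\label{crum}
\end{equation}
Conversely, any such $f_j$ and any $a>0$ give (\ref{inter}) with the possibly
complex potential (\ref{crum}): by (\ref{top}), $L_VD-DL_0$ has order less than
$N$, and it annihilates $\Lambda$. These formulas are well known \cite{MS,BS2}.
The problem is to find all choices for which $V$ is real and $W$ has no real
zeros.

\section{Reality conditions}
For real $V$, the adjoint of (\ref{inter}) is $D^\dagger L_V=L_0D^\dagger$.
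Therefore, as noted in \cite{BS2},
\begin{equation}
Q=D^\dagger D\qquad\text{satisfies}\qquad L_0Q=QL_0 .
\label{Q}
\end{equation}

Let us recall why all such symmetries are polynomials in the linear invariants.
Let $u_1,u_2$ solve $\ddot u+\omega^2u=0$, with $u_1=\dot u_2=0$ and
$\dot u_1=u_2=1$ at $t_0$. The position and momentum at time $t_0$ of the
classical trajectory through $(t,x,p)$ are
\[
X=\dot u_1x-u_1p+\beta_1(t),\qquad P=u_2p-\dot u_2x+\beta_2(t),
\]
with certain real functions $\beta_1,\beta_2$. Suppose that an operator $R$ of
order at most $d$ commutes with $L_0$. Since the Hamiltonian is quadratic, the
Weyl symbol of $R$ obeys the classical Liouville equation exactly \cite{Fol}. It
therefore equals $\sigma(X,P)$ for a smooth function $\sigma$.

The symbol is a polynomial of degree at most $d$ in $p$. So $\sigma$ is a
polynomial of degree at most $d$ along every line with direction
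$(-u_1(t),u_2(t))$. This direction rotates with $t$, because the Wronskian of
$u_1,u_2$ is nonzero. Two directions suffice to make $\sigma$ a polynomial. Its
total degree is at most $d$, since otherwise its highest homogeneous part would
vanish in infinitely many directions. Hence
\begin{equation}
R(t)=U_0(t)\,R(t_0)\,U_0(t)^{-1},
\label{heis}
\end{equation}
where $R(t_0)$ is a polynomial in $x$ and $p$ of degree at most $d$, and $U_0(t)$
is the propagator of $L_0$ from $t_0$. Conversely, every polynomial gives a
symmetry by (\ref{heis}). We use the standard fact that $U_0(t)$ preserves
$\mathcal S$ and acts on it smoothly in $t$.

We call a Hermitian polynomial operator $Q$ of degree $2N$ \emph{admissible} if
$\langle s,Qs\rangle\ge0$ for all $s\in\mathcal S$, and if its highest
homogeneous part $Q_{\rm top}(x,p)$ satisfies
\begin{equation}
a^2(t):=Q_{\rm top}\bigl(-u_1(t),u_2(t)\bigr)>0\qquad(t\in I).
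\label{adm}
\end{equation}
We use the same letter for the family $Q(t)$ defined by (\ref{heis}). Its leading
term is $a^2(t)p^{2N}$. We have shown that $D^\dagger D$ is admissible for every
map of order $N$.

Now let $Q$ be any admissible operator. By (E), the common solutions of $Qf=0$
and $L_0f=0$ form a space $E$ of dimension $2N$. Let $\chi(x)$ be a real smooth
step, equal to $0$ far to the left and to $1$ far to the right. For $f,g\in E$
put
\begin{equation}
[f,g]=\langle f,Q(\chi g)\rangle .
\label{form}
\end{equation}
The function $Q(\chi g)$ has compact support, and the result does not depend on
$\chi$.

Suppose that $z,\tilde z$ are smooth, vanish far to the left, and equal $f,g$ far
to the right. Place the step far enough to the right. Then
$\langle Qz,\tilde z\rangle=\langle Qz,(1-\chi)\tilde z\rangle
=\langle z,Q((1-\chi)\tilde z)\rangle$, that is,
\begin{equation}
\langle z,Q\tilde z\rangle-\langle Qz,\tilde z\rangle=[f,g].
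\label{green}
\end{equation}
In particular the form is skew-Hermitian.

It is also independent of time. We have
\begin{equation}
i\frac{d}{dt}\langle y,z\rangle=\langle y,L_0z\rangle-\langle L_0y,z\rangle
\label{ddt}
\end{equation}
whenever one function has compact support or both are Schwartz. Since
$L_0(\chi g)$ has compact support, this gives
$i\frac{d}{dt}[f,g]=\langle f,QL_0(\chi g)\rangle=\langle Qf,L_0(\chi g)\rangle=0$.

A subspace $\Lambda\subset E$ of dimension $N$ is \emph{Lagrangian} if the form
vanishes on it. If $Q=D^\dagger D$, then $\ker D$ is Lagrangian, because
$[f,g]=\langle Df,D(\chi g)\rangle$ for $g\in\ker D$.

For the converse, fix a time at which the Wronskian of a Lagrangian $\Lambda$ has
no real zeros. Define $D$ by (\ref{crum}) and (\ref{adm}), and put
\[
F_\Lambda=C_c^\infty+\chi\Lambda .
\]
Solving $Dz=w$ from the left shows that
\begin{equation}
DF_\Lambda=C_c^\infty .
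\label{onto}
\end{equation}
As $\ker D\subset\ker Q$, division gives $Q=RD$ with $R$ of order $N$. For
$f\in\Lambda$ and $z=s+\chi g\in F_\Lambda$,
\[
\langle R^\dagger f,Dz\rangle=\langle f,Qz\rangle
=\langle Qf,s\rangle+[f,g]=0 .
\]
By (\ref{onto}), $R^\dagger f=0$. The operators $R^\dagger$ and $D$ thus have the
same order, kernel and leading coefficient. Hence $Q=D^\dagger D$.

If $W$ has no real zeros at any time, the potential (\ref{crum}) is then real.
Indeed, the adjoint of (\ref{inter}) is $D^\dagger L_{\bar V}=L_0D^\dagger$, so
\[
D^\dagger(V-\bar V)D=D^\dagger(L_{\bar V}-L_V)D=L_0Q-QL_0=0,
\]
and the leading coefficient gives $V=\bar V$. Taking the real part of
(\ref{crum}), we obtain
\begin{equation}
V=V_0-\partial_x^2\log|W| .
\label{V}
\end{equation}
The nonlinear reality condition has become the condition that $\Lambda$ be
Lagrangian.

\section{Regularity conditions}
Let $Q$ be admissible. We call a Lagrangian subspace \emph{regular at time $t$}
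if its Wronskian has no real zeros at that time. We first work at a fixed time.

\subsection{A positivity criterion}
By (\ref{green}), $q(z)=\langle z,Qz\rangle$ is a Hermitian form on $F_\Lambda$.
We claim that
\begin{equation}
\Lambda\ \text{is regular}\quad\Longleftrightarrow\quad
q\ge0\ \text{on}\ F_\Lambda .
\label{jacobi}
\end{equation}
If $\Lambda$ is regular, then $q(z)=\|Dz\|^2$.

Conversely, let $q\ge0$. This remains true on $H_c^N+\chi\Lambda$, where $H_c^N$
denotes the compactly supported Sobolev functions. Suppose that $W(b)=0$. Then
some nonzero $f\in\Lambda$ has $f^{(j)}(b)=0$ for all $j<N$. Let $z$ equal $f$
for $x>b$ and $0$ for $x<b$, so that $z\in H_c^N+\chi\Lambda$. The distribution
$Qz$ lies in $H^{-N}$ and is supported at $b$. It is therefore a combination of
$\delta^{(j)}(x-b)$ with $j<N$, and $q(z)=0$. The Cauchy--Schwarz inequality now
gives $Qz=0$. So $z$ is a classical solution vanishing on a half-line, which
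contradicts $f\ne0$. This proves (\ref{jacobi}).

Regular subspaces exist. To see this, consider the $N$-dimensional space
\[
\Lambda_b=\{f\in\ker Q:\ f^{(j)}(b)=0\ \text{for}\ j<N\}.
\]
Let $z,\tilde z\in C_c^\infty+\chi\Lambda_b$ agree with elements of $\Lambda_b$
from some point to the left of $b$ onwards. Replace both by zero for $x>b$. The
new functions lie in $H_c^N$, and $\langle z,Q\tilde z\rangle$ is unchanged,
since the new delta terms pair to zero as above.

On $H_c^N$ the operator $Q$ is Hermitian and nonnegative. So $\Lambda_b$ is
Lagrangian by (\ref{green}), and $q(s+\chi f)\ge0$ for $f\in\Lambda_b$ once $b$
lies to the right of the supports of $s$ and $\chi'$. The Grassmannian is
compact, so $\Lambda_{b_n}$ converges for some sequence $b_n\to+\infty$. The
limit is Lagrangian and satisfies (\ref{jacobi}).

\subsection{The interval of regular subspaces}
Take one regular subspace, with factor $D$ and Wronskian matrix $\mathbf W$. For
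a smooth function $g$ put
$\gamma(g)=\mathbf W^{-1}(g,g',\dots,g^{(N-1)})^T$. Variation of constants gives
\begin{equation}
\partial_x\gamma_j(g)=\bar\eta_j\,Dg,\qquad
\bar\eta_j=a^{-1}(\mathbf W^{-1})_{jN}.
\label{var}
\end{equation}
Integrating (\ref{var}) with $g\in C_c^\infty$ shows that $D^\dagger\eta_j=0$.
Integrating it with $g=\chi f_l$ gives
$\langle\eta_j,D(\chi f_l)\rangle=\delta_{jl}$. So the $\eta_j$ form a basis of
$\ker D^\dagger$.

For $g\in\ker Q$ we have $Dg=\sum\beta_l\eta_l$, and therefore
\[
\gamma(g)=\alpha+G(x)\beta,\qquad
G_{jl}(x)=\int_0^x\bar\eta_j\eta_l\,dx' .
\]
The pair $(\alpha,\beta)\in\mathbb C^{2N}$ serves as coordinates on $\ker Q$. In
(\ref{form}) we move $D^\dagger$ to the first factor by integrating by parts over
$(-\infty,b)$, with $b$ to the right of the step. By (\ref{var}) the remaining
integral is $\beta^\dagger\gamma(\tilde g)$ and the boundary term is
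$-\gamma(g)^\dagger\tilde\beta$, both taken at $b$. Since $G$ is Hermitian,
\begin{equation}
[g,\tilde g]=\beta^\dagger\tilde\alpha-\alpha^\dagger\tilde\beta .
\label{coord}
\end{equation}

A subspace whose Wronskian is nonzero at $x=0$ is a graph $\beta=M\alpha$. By
(\ref{coord}) it is Lagrangian exactly when $M=M^\dagger$. Its Wronskian is
\[
\det\mathbf W\cdot\det\bigl(1+G(x)M\bigr).
\]
The matrix $G(x)$ is strictly increasing and $G(0)=0$. For $x>0$, the matrix
$G^{-1}+M$ is strictly decreasing, and it is positive near $x=0$. It is therefore
invertible for all $x>0$ exactly when its limit at $+\infty$ is nonnegative. The
half-line $x<0$ is treated in the same way. So the regular subspaces are exactly
those with
\begin{equation}
-\Gamma_+\le M\le\Gamma_-,\qquad
\Gamma_\pm=\pm\lim_{x\to\pm\infty}G(x)^{-1}\ge0 .
\label{interval}
\end{equation}

The lower end of this interval has an intrinsic meaning. Along a curve
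$M(\epsilon)$, with $g(\epsilon)$ in the corresponding subspace, (\ref{coord})
gives $[\partial_\epsilon g,g]=\alpha^\dagger(\partial_\epsilon M)\alpha$. The
point $M=-\Gamma_+$ is the only one from which every curve of regular subspaces
starts with $[\partial_\epsilon g,g]\ge0$ for all $g$. We denote this subspace by
$\Lambda_+$. It depends only on the form (\ref{form}) and on the set of regular
subspaces.

If we take $\Lambda_+$ itself as the reference subspace, then $\Gamma_+=0$. The
inequality $|\beta|^4\le(\beta^\dagger G\beta)(\beta^\dagger G^{-1}\beta)$ for
$x>0$ then shows that $\beta^\dagger G\beta$ is unbounded for every $\beta\ne0$.
Hence
\begin{equation}
L^2\cap\ker D^\dagger=\{0\}\qquad\text{for}\ \Lambda=\Lambda_+ .
\label{nobound}
\end{equation}

\subsection{Regularity is conserved}
We must still exclude that zeros of $W$ appear in the course of time, for example
by arriving from infinity. Let $\Lambda\subset E$ be any Lagrangian subspace. For
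$f\in\Lambda$, the functions
\[
r=L_0(\chi f),\qquad k=Q(\chi f)
\]
have compact support in $x$, and $L_0k=Qr$. The form $q$ extends by continuity to
$\mathcal S+\chi\Lambda$:
\begin{equation}
q(s+\chi f)=\langle s,Qs\rangle+\langle s,k\rangle+\langle k,s\rangle
+\langle\chi f,k\rangle .
\label{qext}
\end{equation}
By Duhamel's formula, $L_0s=-r$ has a solution $s(t)\in\mathcal S$ with an
arbitrary Schwartz value at an arbitrary instant. Then $z=s+\chi f$ solves
$L_0z=0$. Applying (\ref{ddt}) to the four terms of (\ref{qext}), we find
\begin{align*}
i\tfrac{d}{dt}\langle s,Qs\rangle&=-\langle s,Qr\rangle+\langle r,Qs\rangle, &
i\tfrac{d}{dt}\langle s,k\rangle&=\langle s,Qr\rangle+\langle r,k\rangle,\\
i\tfrac{d}{dt}\langle k,s\rangle&=-\langle k,r\rangle-\langle Qr,s\rangle, &
i\tfrac{d}{dt}\langle\chi f,k\rangle&=\langle k,r\rangle-\langle r,k\rangle .
\end{align*}
The right-hand sides add up to zero. Thus
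\begin{equation}
q\bigl(z(t)\bigr)\ \text{is constant}.
\label{cons}
\end{equation}
So $q$ is nonnegative on $\mathcal S+\chi\Lambda$ at all times if it is so at one
time. By (\ref{jacobi}), regularity does not depend on the time.

Together with Section 3, this proves the classification.

\medskip
\noindent{\bf Theorem 1.} {\it Fix $V_0$ and $N$. The assignment
$D\mapsto(D^\dagger D,\ker D)$ is a bijection from the maps of order $N$ onto the
pairs $(Q,\Lambda)$, where $Q$ is an admissible polynomial operator of degree
$2N$ and $\Lambda\subset E$ is a Lagrangian subspace regular at $t_0$. For every
admissible $Q$ such subspaces exist, and they form the matrix interval
(\ref{interval}). The potential is $V=V_0-\partial_x^2\log|W|$, and it is real
and smooth on all of $I\times\mathbb R$.}
\medskip

For $N=0$ the operator $Q$ is a constant and $V=V_0$, which is the result of
\cite{DSS}. For $V_0=0$ and $Q=p^2+\kappa^2$, the interval consists of the lines
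spanned by $e^{i\kappa^2t/2}(\lambda e^{\kappa x}+(1-\lambda)e^{-\kappa x})$ with
$0\le\lambda\le1$. Its interior gives the one-soliton wells.

Little is lost by requiring $a\ne0$. If we only assume $a\not\equiv0$, then
$D^\dagger D$ is still a polynomial operator, and $|a|^2=Q_{\rm top}(-u_1,u_2)$
has isolated zeros. Theorem 1 applies between them.

\section{Schr\"{o}dinger equation and unitarity}
An equivalence of quantum systems should respect probabilities. We now show that
the maps of Theorem 1 do so after a normalization, without any growth assumption
on $V$.

Approximating $s\in\mathcal S$ by compactly supported functions, we see that
$Dz\in L^2$ and $\|Dz\|^2=q(z)$ for all $z\in\mathcal S+\chi\Lambda$. For the
solutions $z(t)$ of Section 4.3, the function $\psi=Dz$ solves $L_V\psi=0$, and
its norm is constant by (\ref{cons}). Being smooth and of constant norm, it is
continuous in $t$ with values in $L^2$. By (\ref{onto}) these solutions are dense
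in $L^2$ at every instant. So
\begin{equation}
U_V(t):\ D(t_0)z(t_0)\longmapsto D(t)z(t)
\label{UV}
\end{equation}
extends to a unitary operator, and its orbits solve $L_V\psi=0$ in the sense of
distributions.

There are no other solutions in $C(I;L^2)$. Let $w$ be one with $w(t_0)=0$. By
(\ref{inter}), $\int\langle w,DL_0y\rangle\,dt=0$ for all test functions $y$. By
continuity this extends to $y=\zeta(t)s(t)$, where $\zeta\in C_c^\infty(I)$ and
$s$ is a Schwartz solution of $L_0s=0$. Hence $\langle w,Ds\rangle$ is constant,
and so it is zero. This means that $D^\dagger w=0$. Apply (E) to
$D^\dagger L_V=L_0D^\dagger$. Then $w=\sum c_j(t)\eta_j$, where the $\eta_j$ are
independent solutions of $L_V\eta=0$. The equation gives $\dot c_j=0$, and thus
$w=0$.

Finally, write the closure of $D(t)$ on $\mathcal S$ in polar form,
\[
D(t)=J(t)\,Q(t)^{1/2},
\]
where $Q(t)$ now denotes the Friedrichs extension. This extension still satisfies
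(\ref{heis}), because $U_0$ preserves $\mathcal S$. Taking $f=0$ in (\ref{UV}),
we get for $s\in\mathcal S$
\[
U_V(t)J(t_0)\,Q(t_0)^{1/2}s=D(t)U_0(t)s=J(t)U_0(t)\,Q(t_0)^{1/2}s .
\]
The vectors $Q(t_0)^{1/2}s$ are dense in the orthogonal complement of
$\ker Q(t_0)$. On that kernel both $J(t_0)$ and $J(t)U_0(t)$ vanish. The kernel
of $J$ lies in $L^2\cap\ker D$, and the orthogonal complement of its range lies
in $L^2\cap\ker D^\dagger$. We have proved the following.

\medskip
\noindent{\bf Theorem 2.} {\it For every potential of Theorem 1 and every initial
state in $L^2$, the Schr\"{o}dinger equation has exactly one solution in
$C(I;L^2)$. Its propagator is unitary and satisfies
\begin{equation}
U_V(t)J(t_0)=J(t)U_0(t),
\label{J}
\end{equation}
where $J(t)$ is a partial isometry whose kernel and cokernel have dimension at
most $N$. For $\Lambda=\Lambda_+$ it is onto.}
\medskip

The last statement follows from (\ref{nobound}). The point transformation
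(\ref{point}) is itself unitary at each instant \cite{Ald}, since its factor
$\Omega^{1/4}$ is the square root of the Jacobian $|\partial\xi/\partial x|$. So
(\ref{J}) is an equivalence with the free particle on each time interval covered
by such a transformation.

\section{Harmonic oscillator to anharmonic trap transformation}
Take $V_0=\frac12x^2$, $I=\mathbb R$ and $t_0=0$. Then $u_1=\sin t$ and
$u_2=\cos t$. The admissible operators are the nonnegative ones with positive
definite $Q_{\rm top}$.

The family $Q(t)$ has period $2\pi$. The time shift by $2\pi$ therefore acts on
$E$, preserving the form (\ref{form}) and the set of regular subspaces. By
Section 4.2 it fixes $\Lambda_+$. For this subspace, $D$, $J$ and $V$ are thus
periodic. Since $U_0(2\pi)=-1$ and $J$ is onto, (\ref{J}) gives
\begin{equation}
V(t+2\pi,x)=V(t,x),\qquad U_V(2\pi)=-1 .
\label{revival}
\end{equation}
Every state returns exactly after one period. Static potentials with perfect
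revivals are known \cite{DT}, and by \cite{Fin} order one gives only static
potentials in other coordinates. We now show that higher orders give more.

Let
\begin{equation}
Q=p^{2N}+x^{2N},\qquad N\ge2,
\label{ex}
\end{equation}
which is clearly admissible. First, $Q$ has no right factor of order $0<n<2N$
with rational coefficients. Its formal solutions at infinity are
\[
e^{\kappa x^2/2}\,x^{-(2N-1)/2}\bigl(1+O(1/x)\bigr),\qquad
\kappa^{2N}=(-1)^{N+1}.
\]
The exponential factors are distinct, so the formal kernel of such a right factor
would be spanned by $n$ of these solutions \cite{PS}. The logarithmic derivative
of their Wronskian would be a rational function, and in its expansion at infinity
the coefficient of $1/x$ would be
\[
-\frac{n(2N-1)}{2}+\frac{n(n-1)}{2}=\frac{n(n-2N)}{2}<0 .
\]
But the same rational function is the logarithmic derivative of a Wronskian of
entire solutions. That coefficient is therefore the number of its zeros, which is
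a contradiction.

Suppose now that near $t=0$ a point transformation turns $V$ into a static
potential. Such transformations have the form (\ref{point}) up to a phase
depending on time \cite{Fin}. The static Hamiltonian then gives a Hermitian
operator $K$ of order two that commutes with $L_V$. So $R=D^\dagger KD$ commutes
with $L_0$, and by Section 3 it is a polynomial of degree at most $2N+2$.

At $t=0$ divide $KD=DA+T$, with $A$ of order two and $T$ of order less than $N$.
Then
\[
R=QA+D^\dagger T .
\]
This is the division of $R$ by $Q$ with remainder. The leading coefficient of $Q$
is constant, so $A$ and $D^\dagger T$ have polynomial coefficients. Both $Q$ and
$T^\dagger D$ annihilate $\Lambda$. If $T\ne0$, their greatest common right
divisor over $\mathbb C(x)$ has order between $N$ and $2N-1$, which we have just
excluded. Hence $R=QA$, and $A$ has degree two.

Write $A=A_1+iA_2$ with Hermitian $A_1,A_2$. The condition $R=R^\dagger$ reads
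\[
QA_1-A_1Q+i(QA_2+A_2Q)=0 .
\]
The commutator has degree at most $2N$, so $A_2$ is a constant. Consequently the
Poisson bracket of $A_{\rm top}$ and $Q_{\rm top}$ is a multiple of
$Q_{\rm top}$. The Hamiltonian vector field of $A_{\rm top}$ is a nonzero
traceless $2\times2$ matrix. It would have to preserve each of the $2N\ge4$
complex lines on which $Q_{\rm top}$ vanishes, and this is impossible.

\medskip
\noindent{\bf Theorem 3.} {\it Every nonnegative polynomial operator $Q$ with
positive definite highest part gives a smooth real potential with the revival
property (\ref{revival}). For the operators (\ref{ex}), no potential in the
interval (\ref{interval}) can be made static by a point transformation, even
locally near $t=0$. In particular, none is quadratic.}

\section{Mapping several masses to a free particle}
The coordinate transformations of \cite{DSS} act on the Eisenhart spacetime, and
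so they work for all masses at once. This is the content of the equivalence
principle. It is natural to ask for how many masses a map of higher order can
work.

After time is rescaled by $m$, equation (\ref{mass}) is the equation of unit mass
with potential $m^2V$. Suppose that for $N+1$ different masses $m>0$ it is
reached by a map of order at most $N$. Both the map and $V_0$ may depend on $m$.
For each of these masses, (\ref{crum}) gives
\begin{equation}
m^2V=V_0-\partial_x\frac{W_x}{W}+i\frac{\dot a}{a}.
\label{mV}
\end{equation}

If $Q$ has degree $d$, the coefficient of $\partial_x^{d-j}$ in $Q(t)$ is a
polynomial in $x$ of degree at most $j$. The elements of $E$ are therefore entire
in $x$ and smooth in $t$. They are $O(e^{C|x|^2})$, by Gronwall's inequality
applied along rays to the vector with components $f^{(j)}/(1+|x|)^j$. The same
bound holds for $W$. If $W(t,\cdot)$ has no complex zeros, Hadamard's theorem
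makes it the exponential of a polynomial of degree at most two, and then
$V(t,\cdot)$ is quadratic.

Assume that $V_{xxx}\not\equiv0$. Then $V$ has a complex pole at some time. By
(\ref{mV}), its poles are the zeros of $W$ for each mass, and their principal
parts are $c/(x-x_0)^2$ with
\[
m^2c=k,
\]
where $k$ is the multiplicity of the zero. Choose the time and the pole so that
$c$ is minimal, which is possible because $k$ is a positive integer. By
Rouch\'{e}'s theorem and minimality, the zero does not split at nearby times. It
is a simple zero of $\partial_x^{k-1}W$, so its position $x_0(t)$ is smooth.

Fix one of the masses, and let $N'\le N$ be the order of its map. Put
$y=x-x_0(t)$. The kernel of $D$ consists of holomorphic functions, so $y=0$ is a
regular singular point. By Fuchs's criterion \cite{PS},
\[
Dy^n=a\,y^{n-N'}\bigl(\pi(n)+O(y)\bigr),
\]
where $\pi$ is a monic polynomial of degree $N'$ with coefficients smooth in $t$.
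Apply (\ref{inter}) to $y^n$ and compare the coefficients of $y^{n-N'-2}$. A time
derivative lowers the power of $y$ by at most one and does not contribute. We
obtain
\[
\pi(n)\left[\tfrac12(n-N')(n-N'-1)-k\right]=\tfrac12n(n-1)\,\pi(n-2).
\]
Let $n$ be the least nonnegative integer with $\pi(n)\ne0$ at the chosen time.
Then $n\le N'$, and the right-hand side vanishes. With $l=N'-n$ it follows that
\begin{equation}
m^2c=\tfrac12\,l(l+1),\qquad 1\le l\le N .
\label{tri}
\end{equation}
Such triangular numbers are familiar from the static theory \cite{DG}. Since $c$
does not depend on the mass, (\ref{tri}) can hold for at most $N$ masses. This
contradicts our assumption.

\medskip
\noindent{\bf Theorem 4.} {\it If equation (\ref{mass}) is reached by maps of
order at most $N$ for $N+1$ different positive masses, then $V$ is at most
quadratic in $x$, and the metric (\ref{metric}) is conformally flat. For $N$
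masses the conclusion fails.}
\medskip

For the last statement take $V=-1/\cosh^2x$ and $m^2=l(l+1)/2$ with
$l=1,\dots,N$. The potential $m^2V$ is obtained from $V_0=0$ by the classical
operator $(\partial_x-l\tanh x)\cdots(\partial_x-\tanh x)$ of order $l$.

\section{Conclusions}
We have found all real nonsingular potentials on the line that are related to a
free particle by a linear local map of finite order with nonvanishing leading
coefficient. Quadratic potentials are the case of order zero. In general the data
are a nonnegative polynomial in position and momentum and a point of a matrix
interval. The potential is then computed from a linear ordinary differential
equation, and its evolution is given by (\ref{UV}).

For a single mass, flatness of the Eisenhart lift is far from necessary for
equivalence to a free particle. It becomes necessary again as soon as the number
of masses exceeds the order of the maps.

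Theorem 1 lists every map exactly once, but one potential can have several maps,
since $D$ may be composed with a symmetry of $L_0$. We have not described these
coincidences, nor treated singular potentials or more than one space dimension.

\end{document}
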